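\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}

\title{Minimal output entropy for the Lie bracket,\\
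and Lu--Wenzel inequalities with all cases of equality\\
in every simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra, normalized so that long roots have squared length $2$. We prove that for a unit vector $X\in\g$ the $2k$ largest squared singular values of $\ad_X$ add up to at most $2k+2$. This answers a question of Fox, who settled $k=1$ and asked whether the bounds predicted by Lu and Wenzel for matrices have counterparts governed by root data. For every $k$ we also find all cases of equality: besides the highest root vectors, they are the matrices ``scalar plus rank one'' in a long-root subalgebra $\fsl_{k+1}$. The bracket defines a covariant quantum channel on $\g$, and the inequalities say that the output of a coherent state majorizes every other output. This gives the minimal output entropy, all its minimizers and the Holevo capacity. Through the exceptional algebras it also gives sharp bounds for some small systems of fermions.
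\end{abstract}

\section{Introduction}\label{sec:intro}

B\"ottcher and Wenzel~\cite{BW05} asked how large the commutator of two matrices can be in the Frobenius norm, and conjectured that $\|[X,Y]\|^2\leq2\|X\|^2\|Y\|^2$. Proofs were found by Vong and Jin~\cite{VJ08}, by Lu~\cite{Lu11} and by B\"ottcher and Wenzel themselves~\cite{BW08}. In the same years Ge and Tang~\cite{GT08} and Lu~\cite{Lu11} proved the normal scalar curvature conjecture of De Smet, Dillen, Verstraelen and Vrancken~\cite{DDVV}, which is an inequality for the commutators of many symmetric matrices. Lu and Wenzel~\cite{LW16,LW17} proposed a common source for the two results. In the form given to it by Ge, Li, Lu and Zhou~\cite{GLLZ}, their conjecture concerns the eigenvalues $t_1\geq t_2\geq\cdots$ of the positive operator $T_X:Y\mapsto[X^*,[X,Y]]$, and reads
\begin{equation}\label{eq:LW}
t_1+\dots+t_{2k}\ \leq\ (2k+2)\,\|X\|^2\qquad(k\geq1).
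\end{equation}
The case $k=1$ is the B\"ottcher--Wenzel inequality. In~\cite{GLLZ}, \eqref{eq:LW} is proved for normal matrices, for matrices of rank one and for matrices of size at most three, and the bound $2k+1+2\sqrt k$ is obtained in general; see also the survey~\cite{GLTZ}.

The operator $T_X$ is built from the bracket and the adjoint alone, so it exists in every complex simple Lie algebra $\g$. Fox~\cite{Fox} recently found the sharp bound on $t_1$ in this generality, and asked whether the bounds on the partial sums are likewise governed by root data~\cite[Rem.~5.5]{Fox}. An inequality for matrices cannot answer this. Embedding $\g$ in a matrix algebra multiplies $\|X\|^2$ by the Dynkin index of the embedding. The index can be $1$ only for $\fsl_n$ and $\mathfrak{sp}_{2n}$. It is at least $2$ for $\fso_n$ with $n\geq7$ and for $G_2$, and at least $6,6,12,60$ for $F_4,E_6,E_7,E_8$~\cite{Dynkin}. For these algebras we know of no earlier sharp bound for general $X$ and $k\geq2$.

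\medskip
We answer Fox's question. Theorem~\ref{thm:main} states that \eqref{eq:LW} holds in every complex simple Lie algebra, once long roots are given squared length $2$. The bound is attained for all $k\leq\hv-1$, where $\hv$ is the dual Coxeter number, and from there on it is superseded by $\Tr T_X=2\hv\|X\|^2$. The matrix statement is the case $\g=\fsl_n$, which plays no special role in the proof.

Our second result, Theorem~\ref{thm:equality}, finds all cases of equality for each $k$. Highest root vectors give equality for all $k\leq\hv-1$ at once. The remaining cases lie in subalgebras $\fsl_{k+1}$ spanned by long roots, and each of them gives equality for just one $k$. For matrices, the cases of equality were known for $k=1$~\cite{CVW}, and for the real symmetric version of the inequality~\cite{Lu11}.

\medskip
The problem has a counterpart in quantum information. Lieb and Solovej~\cite{LS14} showed that, for certain $SU(2)$-covariant channels, the output of a coherent state majorizes all other outputs. Reuvers~\cite{Reuvers} proved the same for the $U(d)$-covariant channels that change a Young diagram by one box. His key idea is to write a sum of largest output eigenvalues as the norm of a compressed operator, and to control that norm by a Casimir-type operator. We ask the same majorization question of the channel defined by the bracket, for which \eqref{eq:LW} is exactly majorization by the coherent-state output. The sum in \eqref{eq:LW} becomes the norm of a Casimir operator that has been truncated to $2k$ terms.

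At this point the two problems differ. In~\cite{Reuvers} the truncated operator belongs to a subgroup $U(k)$, and branching rules compute it. Here the $2k$ terms span an arbitrary subspace of $\g$. We use a maximum principle: we let the truncated Casimir operator act as a Laplacian, and show with the Jacobi identity that it can be used to move maximizers along their adjoint orbits. This leads to a maximizer for which $X$ and $X^*$ generate a subalgebra $\fsl_2$, and there the bound can be read off. Section~\ref{sec:strategy} lists the steps, and the classical tools on which they rely.

\section{Main results}\label{sec:main}

\subsection{Notation}

Let $\g$ be a complex simple Lie algebra with compact real form $\kk$, and let $K$ be the compact group of automorphisms generated by $\kk$. Let $X\mapsto X^*$ be the conjugate-linear map that equals $-1$ on $\kk$, so that $[X,Y]^*=[Y^*,X^*]$. We write $(\cdot\,,\cdot)$ for the Killing form divided by $2\hv$, and put
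\[
\ip XY:=(X^*,Y),\qquad T_X:=\ad_{X^*}\ad_X .
\]
The first is a Hermitian inner product, for which $\ad_X^\dagger=\ad_{X^*}$. Hence $T_X\geq0$ and $\Tr T_X=2\hv\|X\|^2$. For $\fsl_n$, $X^*$ is the conjugate transpose and $\|X\|$ is the Frobenius norm.

Fix a $*$-stable Cartan subalgebra $\ct$, and identify the roots with Hermitian elements of $\ct$. Long roots have $(\alpha,\alpha)=2$, and
\begin{equation}\label{eq:roots}
|(\alpha,\beta)|\leq1\qquad\text{for roots }\alpha\neq\pm\beta .
\end{equation}
Choose unit root vectors with $E_\alpha^*=E_{-\alpha}$; then $[E_\alpha,E_{-\alpha}]=\alpha$. Let $\alpha_0$ be the highest root. A vector is \emph{coherent} if it is a nonzero multiple of a $K$-conjugate of $E_{\alpha_0}$. Every root vector of a long root is coherent.

For a positive operator $A$, $s_r(A)$ is the sum of its $r$ largest eigenvalues, padded with zeros if necessary. We write $A\prec B$ if $\Tr A=\Tr B$ and $s_r(A)\leq s_r(B)$ for all $r$~\cite{MOA}.

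\subsection{The bracket channel}

For an orthonormal basis $(b_i)$ of $\g$ and a density matrix $\rho$ on $\g$, put
\begin{equation}\label{eq:channel}
\Lambda(\rho):=\frac1{2\hv}\sum_i\ad_{b_i}\,\rho\,\ad_{b_i}^\dagger .
\end{equation}
This is a $K$-covariant quantum channel. For $\fsl_2$ it is the spin-one channel of Landau and Streater~\cite{LaSt}; channels of this type for other Lie algebras were introduced by Ritter~\cite{Ritter}. For a unit vector $X$,
\begin{equation}\label{eq:pure}
2\hv\,\Lambda\big(|X\rangle\langle X|\big)=\ad_X\ad_X^\dagger ,
\end{equation}
and this operator has the same spectrum as $T_X$. Let $\rho_0:=|E_{\alpha_0}\rangle\langle E_{\alpha_0}|$.

\begin{theorem}[Majorization]\label{thm:main}
For every $X\in\g$ and every $k\geq1$,
\begin{equation}\label{eq:main}
s_{2k}(T_X)\ \leq\ (2k+2)\,\|X\|^2 .
\end{equation}
Moreover $\Lambda(\rho)\prec\Lambda(\rho_0)$ for every density matrix $\rho$. The nonzero eigenvalues of $2\hv\Lambda(\rho_0)$ are $2$, twice, and $1$, with multiplicity $2\hv-4$.
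\end{theorem}

\begin{example}
For the algebra $\fso_n$ of complex skew-symmetric matrices, $n\geq5$, we have $\hv=n-2$ and $\|X\|^2=\frac12\Tr X^*X$. On this algebra, therefore, $s_{2k}(T_X)\leq(k+1)\Tr X^*X$. This is half of the bound for general matrices, and it is attained for all $k\leq n-3$.
\end{example}

\subsection{The cases of equality and the minimal output entropy}

Suppose that $\alpha_1,\dots,\alpha_k$ are long roots with $(\alpha_i,\alpha_j)=1$ for $i\neq j$. The roots $\pm\alpha_i$ and $\alpha_i-\alpha_j$ form a closed subsystem of type $A_k$. So the $E_{\pm\alpha_i}$ generate a copy of $\fsl_{k+1}$, on which $*$ is the conjugate transpose and the norm is the Frobenius norm. We call this subalgebra, and each of its $K$-conjugates, a \emph{block} of size $k+1$. In $\fsl_n$ the blocks are the unitary conjugates of $\fsl_{k+1}\oplus0$.

Let $\E_k$ be the set of nonzero $X\in\g$ that lie in a block of size $k+1$ and have there the form
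\begin{equation}\label{eq:Ek}
X=uw^*-\frac{w^*u}{k+1}\,\mathbf 1,\qquad u,w\in\C^{k+1}.
\end{equation}

\begin{theorem}[Cases of equality]\label{thm:equality}
Let $1\leq k\leq\hv-1$ and $X\neq0$. Equality holds in \eqref{eq:main} if and only if $X$ is coherent or $X\in\E_k$. If $X$ is not coherent, equality holds for at most one $k$.
\end{theorem}

A block of size $k+1$ has rank $k$. In $E_8$, for instance, where $\hv=30$, only coherent vectors give equality for $9\leq k\leq29$.

\begin{corollary}[Minimal output entropy]\label{cor:entropy}
We have $\Tr f(\Lambda(\rho))\geq\Tr f(\Lambda(\rho_0))$ for every concave $f$ on $[0,1]$ and every density matrix $\rho$. If $f$ is strictly concave and $\g\neq\fsl_2$, equality holds only when $\rho$ is the projection onto a coherent vector. The minimal output entropy of $\Lambda$ is
\[
H_{\min}=\log(2\hv)-\frac2{\hv}\log2 ,
\]
and its Holevo capacity is $\log\dim\g-H_{\min}$.
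\end{corollary}

\subsection{Commutator inequalities and other representations}

Lu and Wenzel stated their conjectures for families of matrices. In that language, Theorem~\ref{thm:main} gives the following.

\begin{corollary}[Families of commutators]\label{cor:comm}
Let $X,B_1,\dots,B_p\in\g$ with $p\geq2$ and $\|B_1\|\geq\dots\geq\|B_p\|$. Put $S:=\sum_i\|B_i\|^2$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item If the $B_i$ are pairwise orthogonal, then $\sum_i\|[X,B_i]\|^2\leq\big(S+\|B_1\|^2+\|B_2\|^2\big)\|X\|^2$.
\item If in addition $(X,[B_i,B_j])=0$ for all $i,j$, then $\sum_i\|[X,B_i]\|^2\leq\big(S+\|B_1\|^2\big)\|X\|^2$.
\item If $(B_i,[B_j,B_l])=0$ for all $i,j,l$, then $\sum_{i,j}\|[B_i,B_j]\|^2\leq S^2$.
\end{enumerate}
\end{corollary}

The channel \eqref{eq:channel} has an analogue for any irreducible representation $\pi$ of a reductive Lie algebra $\g_0$. It is the multiple of $\rho\mapsto\sum_i\pi(b_i)\rho\,\pi(b_i)^\dagger$ that preserves the trace, with $(b_i)$ an orthonormal basis of $\g_0$. Gradings of $\g$ transfer Theorem~\ref{thm:main} to many of these channels.

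\begin{corollary}[Gradings]\label{cor:graded}
Let $\sigma$ be an automorphism of $\g$ of finite order that commutes with $*$, and let $\g_0$ be its fixed subalgebra. Let $V$ be an irreducible $\g_0$-submodule of another eigenspace of $\sigma$, and suppose that $V$ contains a coherent unit vector $X_0$ of $\g$. Then, for the channel of $\g_0$ on $V$, the output of $X_0$ majorizes every other output. Its nonzero eigenvalues are proportional to $(2,1,\dots,1)$.
\end{corollary}

Table~\ref{tab:graded} lists some standard gradings~\cite{Vinberg}. In each of them $\g_0\supset\ct$ and all roots are long, so $X_0$ can be taken to be a highest weight vector of $V$. For example, let $\psi$ be a unit vector describing four fermions in eight orbitals, or three in nine. If $B_1,\dots,B_r$ are traceless one-particle operators, orthonormal for the Frobenius inner product, and $\widehat B_i$ are their second quantizations, then
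\[
\sum_{i=1}^r\|\widehat B_i\psi\|^2\leq r+1 .
\]
Slater determinants attain this for $r\leq17$ and $r\leq19$, respectively.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
$\g$ & $\g_0$ & $V$ & optimal inputs include\\ \hline
$\fso_8$ & $\fsl_2^{\oplus4}$ & $(\C^2)^{\otimes4}$ & product states\\
$E_6$ & $\fsl_3^{\oplus3}$ & $(\C^3)^{\otimes3}$ & product states\\
$E_7$ & $\fsl_8$ & $\wedge^4\C^8$ & Slater determinants\\
$E_8$ & $\fsl_9$ & $\wedge^3\C^9$ & Slater determinants\\
$E_8$ & $\fso_{16}$ & half-spin & pure fermionic Gaussian states
\end{tabular}
\caption{Some channels covered by Corollary~\ref{cor:graded}.}
\label{tab:graded}
\end{table}

\subsection{Open problems}

\begin{enumerate}[leftmargin=*]
\item \emph{All representations.} Does the output of a highest weight vector majorize all others for the channel of every irreducible representation? Our proof uses that the eigenvectors of $T_X$ and their images under $\ad_X$ all lie in $\g$. It does not reach beyond Theorem~\ref{thm:main} and Corollary~\ref{cor:graded}.
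\item \emph{Additivity.} Is the minimal output entropy of $\Lambda$ additive over tensor powers? If so, Corollary~\ref{cor:entropy} gives the classical capacity.
\item \emph{Stability.} Does the deficit in \eqref{eq:main} control the squared distance to the cases of equality? Lemma~\ref{lem:local} shows this only near the normal elements of $\E_k$.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Strategy}\label{sec:strategy}

For $k\geq\hv$, \eqref{eq:main} follows from the value of $\Tr T_X$. So fix $k$ with $1\leq k\leq\hv-1$, and put
\[
F(Z):=s_{2k}(T_Z),\qquad\lambda:=\max_{\|Z\|=1}F(Z),\qquad\M:=\{Z\neq0:F(Z)=\lambda\|Z\|^2\}.
\]
We have to show that $\lambda=2k+2$ and to describe the cone $\M$. A second function will serve as a guide:
\[
m(Z):=[Z,Z^*],\qquad\Theta(Z):=\|m(Z)\|^2/\|Z\|^4 .
\]
\begin{enumerate}[leftmargin=*]
\item \emph{From eigenvalue sums to a truncated Casimir operator.} As in~\cite{Reuvers}, Ky Fan's principle turns $\lambda$ into an operator norm. The relevant operator $C$ is built from $2k$ eigenvectors of $T_X$ (Section~\ref{sec:reduction}).
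\item \emph{The Casimir bound.} The same eigenvectors define a Laplacian $\LL$ in $2k$ directions tangent to the adjoint orbit of $X$. The Jacobi identity bounds $\LL F$ from below by $\|CX\|^2$ (Proposition~\ref{prop:casimir}). Summing second variations over a natural family of directions is a device that goes back to Lawson and Simons~\cite{LawS}.
\item \emph{A maximum principle.} An exponential barrier, as in Hopf's lemma, shows that a function with a local maximum on $\M$ satisfies the usual first and second order conditions in these directions (Proposition~\ref{prop:max}).
\item \emph{The upper bound.} Applied to $\Theta$, these conditions give $\lambda\leq(k+1)\Theta$, and $\Theta\leq2$ (Section~\ref{sec:assembly}).
\item \emph{The cases of equality.} By an argument of Bony~\cite{Bony}, step 3 also shows that $\M$ is invariant under the gradient flow of $\Theta$, a flow studied by Ness~\cite{Ness}. It then suffices to find the stationary points in $\M$ and to describe $\M$ near them (Section~\ref{sec:equality}).
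\end{enumerate}

\subsection{Reduction to an operator norm}\label{sec:reduction}

The eigenvalues of $T_X$ come in pairs, as Lu~\cite{Lu11} observed for matrices. We recall the argument in the form of~\cite{GLLZ}. The conjugate-linear map $JB:=[X,B]^*$ satisfies
\begin{equation}\label{eq:J}
J^2=-T_X,\qquad\ip{JB}{B'}=(X,[B,B']),\qquad\ip{JB}{JB'}=\ip{B'}{T_XB}.
\end{equation}
Let $e$ be a unit eigenvector of $T_X$ with eigenvalue $t>0$. Then $e':=t^{-1/2}Je$ is a second one, it is orthogonal to $e$, and $Je'=-t^{1/2}e$. The orthogonal complement of $e$ and $e'$ is again invariant under $J$. Repeating this, we find $t_{2i-1}=t_{2i}$ for all $i$.

Suppose that $t_{2k}>0$. A \emph{frame} at $X$ is an orthonormal family $e_1,\dots,e_{2k}$ with
\[
T_Xe_a=t_ae_a,\qquad Je_{2i-1}=\sqrt{t_{2i}}\;e_{2i}.
\]
Frames exist by the above. If $X_n\to X$, then any sequence of frames at the $X_n$ has a subsequence converging to a frame at $X$.

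Given a frame, let $W$ be its span and put $f_a:=[X,e_a]$. Indices $a,b,c$ always run from $1$ to $2k$. Since $f_a^*=Je_a$, the $f_a$ form an orthogonal basis of $W^*:=\{w^*:w\in W\}$. We have $\|f_a\|^2=t_a$ and $[X^*,f_a]=t_ae_a$, and
\begin{equation}\label{eq:swap}
\sum_ae_a\otimes f_a^*=-\sum_af_a^*\otimes e_a,\qquad\sum_af_a^*\otimes f_a=\sum_at_a\,e_a\otimes e_a^* .
\end{equation}
Let $P$ and $P'$ be the orthogonal projections onto $W$ and $W^*$, and let $Q':=1-P'$.

The \emph{truncated Casimir operator} of the frame is
\[
C:=\sum_a\ad_{e_a}^\dagger\ad_{e_a}.
\]
By Ky Fan's maximum principle,
\begin{equation}\label{eq:KyFan}
\ip Z{CZ}=\sum_a\|[Z,e_a]\|^2\leq F(Z)\quad\text{for all }Z,\qquad\ip X{CX}=F(X).
\end{equation}
So $\|C\|\leq\lambda$, with equality if $X\in\M$. Note also that
\begin{equation}\label{eq:CX}
CX=\sum_a[f_a,e_a^*].
\end{equation}

\subsection{The coherent state}

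Part (b) of the next lemma is a case of the characterization of coherent states by Delbourgo and Fox~\cite{DF}.

\begin{lemma}\label{lem:coherent}
\emph{(a)} If $X$ is a coherent unit vector, the nonzero eigenvalues of $T_X$ are $2,2$ and $2\hv-4$ ones. \emph{(b)} We have $\Theta\leq2$, with equality exactly at the coherent vectors.
\end{lemma}

\begin{proof}
(a) Take $X=E_{\alpha_0}$. By \eqref{eq:roots}, under the $\fsl_2$ spanned by $E_{\pm\alpha_0}$ and $\alpha_0$, the space $\g$ splits into one triplet and a number of doublets and singlets. The operator $T_X$ has the eigenvalues $2,2,0$ on the triplet and $1,0$ on a doublet. Its trace gives the number of doublets.

(b) Let $\|X\|=1$, and conjugate by $K$ so that the Hermitian element $m=m(X)$ lies in the dominant chamber. The largest eigenvalue of $\ad_m$ is then $(\alpha_0,m)$, so
\[
\|m\|^2=\ip X{[m,X]}\leq(\alpha_0,m)\leq\sqrt2\,\|m\|.
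\]
If $\|m\|^2=2$, then $m=\alpha_0$ and $[\alpha_0,X]=2X$, so $X$ is a multiple of $E_{\alpha_0}$. The converse is clear.
\end{proof}

In particular, $\lambda\geq2k+2$.

\subsection{The Casimir bound}\label{sec:casimir}

Fix $X$ with $t_{2k}>0$ and a frame at $X$. For a real function $\phi$ that is smooth near $X$, put
\[
\partial_c\phi:=\partial_z\,\phi(X+zf_c)\big|_{z=0},\qquad\LL\phi:=\sum_c\partial_z\partial_{\bar z}\,\phi(X+zf_c)\big|_{z=0}.
\]
If $\phi$ has a local maximum at $X$, then $\LL\phi\leq0$. Also
\begin{equation}\label{eq:Lnorm}
\LL\|Z\|^2=\sum_ct_c=F(X).
\end{equation}
The function $F$ need not be smooth, so we work with a smooth function that touches it from below. For $Y\in\g$, put
\[
q(Y):=2\ip Y{CY}-\sum_{a,b}\big|(Y,[e_a,e_b])\big|^2 .
\]

\begin{lemma}\label{lem:minorant}
There is a smooth function $g$ near $X$ such that $g\leq F$, $g(X)=F(X)$, and
\[
\partial_z\partial_{\bar z}\,g(X+zY)\big|_{z=0}\geq q(Y)\qquad\text{for all }Y\in\g .
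\]
\end{lemma}

\begin{proof}
Let $P_Z$ be the orthogonal projection onto $[Z^*,W^*]$. At $Z=X$ this space is $W$. So for $Z$ near $X$ the projection has rank $2k$ and depends smoothly on $Z$. Put $g(Z):=\|\ad_ZP_Z\|_\HS^2$. Then $g\leq F$ by Ky Fan's principle, and $g(X)=F(X)$.

The adjoint of $P'\ad_Z$ has range $[Z^*,W^*]$, so $P'\ad_ZP_Z=P'\ad_Z$. The squared Hilbert--Schmidt norm of this operator is $\sum_a\|[Z^*,e_a^*]\|^2=\ip Z{CZ}$. Therefore
\[
g(Z)=\ip Z{CZ}+\|R(Z)\|_\HS^2,\qquad R(Z):=Q'\ad_ZP_Z,\qquad R(X)=0 .
\]
Now put $Z=X+zY$, and evaluate all derivatives at $z=0$. Because $R(X)=0$,
\[
\partial_z\partial_{\bar z}\,g=\ip Y{CY}+\|\partial_zR\|_\HS^2+\|\partial_{\bar z}R\|_\HS^2\ \geq\ \ip Y{CY}+\|(\partial_zR)P\|_\HS^2 .
\]
For $w\in W^*$, the vector $[Z^*,w]$ is antiholomorphic in $z$ and is fixed by $P_Z$. Applying $\partial_z$ gives $(\partial_zP_Z)[X^*,w]=0$, that is, $(\partial_zP_Z)P=0$. Hence $(\partial_zR)P=Q'\ad_YP$. Finally, $\ip{e_b^*}{[Y,e_a]}=(Y,[e_a,e_b])$, so
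\[
\|Q'\ad_YP\|_\HS^2=\ip Y{CY}-\sum_{a,b}\big|(Y,[e_a,e_b])\big|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:casimir}
The function $g$ of Lemma~\ref{lem:minorant} satisfies
\[
\LL g\ \geq\ \sum_cq(f_c)\ =\ \|CX\|^2+\sum_{a,b}\big\|Q'[X,[e_a,e_b]]\big\|^2 .
\]
\end{proposition}

\begin{proof}
The inequality is Lemma~\ref{lem:minorant}. For the identity, put $u_{ac}:=[e_a,f_c]$. By the Jacobi identity and the first relation in \eqref{eq:swap}, every $B\in\g$ satisfies
\[
\sum_a[[e_a,f_a^*],B]=\sum_a\Big([e_a,[f_a^*,B]]-[f_a^*,[e_a,B]]\Big)=-2\sum_a[f_a^*,[e_a,B]].
\]
We use this with $B=f_c$. Together with \eqref{eq:CX} and the invariance of the bilinear form, it gives
\begin{align*}
\|CX\|^2&=\sum_{a,c}\big([e_a,f_a^*],[f_c,e_c^*]\big)=\sum_{a,c}\big([[e_a,f_a^*],f_c],e_c^*\big)\\
&=2\sum_{a,c}\big([e_a,f_c],[f_a^*,e_c^*]\big)=2\sum_{a,c}\ip{u_{ca}}{u_{ac}}.
\end{align*}
A second use of the Jacobi identity gives $u_{ac}-u_{ca}=[X,[e_a,e_c]]$. Since $\sum_a\|u_{ac}\|^2=\ip{f_c}{Cf_c}$, we obtain
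\begin{equation}\label{eq:jacobi}
\|CX\|^2=2\sum_c\ip{f_c}{Cf_c}-\sum_{a,b}\big\|[X,[e_a,e_b]]\big\|^2 .
\end{equation}
On the other hand, $(f_c,B)=-\ip{e_c^*}{[X,B]}$, so that $\sum_c|(f_c,B)|^2=\|P'[X,B]\|^2$. With $B=[e_a,e_b]$ this yields
\[
\sum_cq(f_c)=2\sum_c\ip{f_c}{Cf_c}-\sum_{a,b}\big\|P'[X,[e_a,e_b]]\big\|^2 .
\]
Subtracting \eqref{eq:jacobi} gives the identity.
\end{proof}

\subsection{A maximum principle on the set of maximizers}\label{sec:max}

We prove \eqref{eq:main} by induction on $k$. From now on we may therefore assume that $s_{2k-2}(T_Z)\leq2k\|Z\|^2$ for all $Z$; for $k=1$ this is trivial. As $\lambda\geq2k+2$ and $t_{2k-1}=t_{2k}$, it follows that
\begin{equation}\label{eq:gap}
t_{2k}\geq\|X\|^2\qquad\text{for }X\in\M .
\end{equation}
In particular, frames exist at all points of $\M$ and at all points near them.

\begin{lemma}\label{lem:first}
Let $X\in\M$ be a unit vector and $m=m(X)$. For every frame at $X$,
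\[
m\in W\qquad\text{and}\qquad\sum_c[f_c,f_c^*]=\frac\lambda2\,m .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:KyFan}, $X$ maximizes the quadratic form of $C$, so $CX=\lambda X$. The function $g-\lambda\|Z\|^2$ has a local maximum at $X$. By \eqref{eq:Lnorm}, this gives $\LL g\leq\lambda^2=\|CX\|^2$. Proposition~\ref{prop:casimir} then forces $[X,[W,W]]\subseteq W^*$. By \eqref{eq:CX}, $\lambda X^*=\sum_a[e_a,f_a^*]\in[W,W]$, so $m\in W^*$. Since $m^*=m$, also $m\in W$.

For the second claim, we take the bracket of \eqref{eq:CX} with $X^*$:
\[
\lambda m=\sum_a\Big([[f_a,X^*],e_a^*]+[f_a,[e_a^*,X^*]]\Big)=\sum_a\Big(-t_a[e_a,e_a^*]+[f_a,f_a^*]\Big).
\]
By the second relation in \eqref{eq:swap}, the right-hand side is $2\sum_a[f_a,f_a^*]$.
\end{proof}

\begin{proposition}[Maximum principle]\label{prop:max}
Let $X\in\M$, and let $\Psi$ be a real function, smooth near $X$, whose restriction to $\M$ has a local maximum at $X$. Then there is a frame at $X$ for which
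\[
\partial_c\Psi=0\ \text{ for all }c,\qquad\LL\Psi\leq0 .
\]
\end{proposition}

\begin{proof}
Subtracting $\Psi(X)+\|Z-X\|^4$ from $\Psi(Z)$ does not change the first two derivatives at $X$. So we may assume that $\Psi(X)=0$ and that $\Psi<0$ at all other points of $\M$ in a closed ball $\mathcal B$ around $X$. We take $\mathcal B$ so small that $t_{2k}>0$ on it. Fix $L\geq1$, and put
\[
D:=F-\lambda\|Z\|^2\leq0,\qquad\Phi:=e^{L\Psi}-1 .
\]

For $\varepsilon>0$, let $X_\varepsilon$ maximize $D+\varepsilon\Phi$ on $\mathcal B$. This function vanishes at $X$, so
\begin{equation}\label{eq:small}
0\leq-D(X_\varepsilon)\leq\varepsilon\,\Phi(X_\varepsilon).
\end{equation}
Every limit point of $X_\varepsilon$ as $\varepsilon\to0$ thus lies in $\M$ and has $\Psi\geq0$. Hence $X_\varepsilon\to X$.

Let $\varepsilon$ be so small that $X_\varepsilon$ is an interior point of $\mathcal B$. Choose a frame at $X_\varepsilon$, and let $g$, $C$ and $\LL$ belong to it. The smooth function $g-\lambda\|Z\|^2+\varepsilon\Phi$ has a local maximum at $X_\varepsilon$. By \eqref{eq:KyFan} and the Cauchy--Schwarz inequality, $\|CX_\varepsilon\|\geq F(X_\varepsilon)/\|X_\varepsilon\|$. So Proposition~\ref{prop:casimir} and \eqref{eq:Lnorm} give
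\[
\varepsilon\,\LL\Phi\ \leq\ \lambda F(X_\varepsilon)-\frac{F(X_\varepsilon)^2}{\|X_\varepsilon\|^2}\ =\ -\frac{F(X_\varepsilon)}{\|X_\varepsilon\|^2}\,D(X_\varepsilon)\ \leq\ \varepsilon\lambda\,\Phi(X_\varepsilon),
\]
where the last step is \eqref{eq:small}. Divide by $\varepsilon$, and let $\varepsilon\to0$ along a sequence for which the frames converge. We obtain a frame at $X$ with $\LL\Phi\leq0$, that is,
\[
\LL\Psi+L\sum_c|\partial_c\Psi|^2\leq0 .
\]
This frame may depend on $L$. But the frames at $X$ form a compact set, on which $\LL\Psi$ is bounded. Any limit point of these frames as $L\to\infty$ has the stated properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:assembly}

Let $X\in\M$ be a unit vector at which $\Theta$ attains its maximum on $\M$. Write $m=m(X)$ and $\theta=\Theta(X)=\|m\|^2$. Take the frame that Proposition~\ref{prop:max} provides for $\Psi=\Theta$.

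Put $N(Z):=(m(Z),m(Z))=\Theta(Z)\|Z\|^4$. Along $Z=X+zf_c$ we have, at $z=0$,
\[
\partial_zm=[f_c,X^*]=-t_ce_c,\qquad\partial_{\bar z}m=-t_ce_c^*,\qquad\partial_z\partial_{\bar z}m=[f_c,f_c^*].
\]
Hence $\partial_cN=-2t_c(m,e_c)$. Also $\partial_c\|Z\|^2=\ip X{f_c}=-(m,e_c)$. It follows that
\begin{equation}\label{eq:firstorder}
0=\partial_c\Theta=2(\theta-t_c)\,(m,e_c)\qquad\text{for all }c .
\end{equation}
By Lemma~\ref{lem:first} and \eqref{eq:Lnorm},
\[
\LL N=2\sum_ct_c^2+\lambda\theta,\qquad\LL\|Z\|^4=2\lambda+2\sum_c|(m,e_c)|^2=2\lambda+2\theta .
\]
Since all $\partial_c\Theta$ vanish, $\LL N=\LL\Theta+\theta\,\LL\|Z\|^4$. Using $\lambda=\sum_ct_c$, we arrive at
\begin{equation}\label{eq:secondorder}
0\ \geq\ \LL\Theta=\sum_ct_c(2t_c-\theta)-2\theta^2 .
\end{equation}

As the $t_c$ are positive, \eqref{eq:secondorder} rules out $\theta=0$. So $m$ is a nonzero vector in $W$, and \eqref{eq:firstorder} shows that $t_{2i-1}=t_{2i}=\theta$ for some $i\leq k$. These two eigenvalues contribute exactly $2\theta^2$ to the sum in \eqref{eq:secondorder}. Write $\sum'$ for the sum over the other $2k-2$ indices. Because $t(2t-\theta)=\theta(t-\tfrac\theta2)+2(t-\tfrac\theta2)^2$,
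\[
0\ \geq\ {\sum_c}'\,t_c(2t_c-\theta)\ \geq\ \theta\,{\sum_c}'\Big(t_c-\frac\theta2\Big).
\]
Thus $\sum'_ct_c\leq(k-1)\theta$, and Lemma~\ref{lem:coherent}(b) gives
\[
\lambda\leq2\theta+(k-1)\theta=(k+1)\theta\leq2k+2 .
\]
This completes the induction and proves \eqref{eq:main}.

Since the eigenvalues come in pairs, $s_{2k+1}=\frac12(s_{2k}+s_{2k+2})$. So every unit vector $X$ satisfies
\begin{equation}\label{eq:allr}
s_1(T_X)\leq2,\qquad s_r(T_X)\leq\min(r+2,\,2\hv)\quad(r\geq2).
\end{equation}
By Lemma~\ref{lem:coherent}(a), coherent vectors give equality for all $r$. Now \eqref{eq:pure} gives the majorization for pure inputs, and the convexity of $s_r$ extends it to mixed ones. \qed

\subsection{The cases of equality}\label{sec:equality}

We now know that $\lambda=2k+2$. The cone $\M$ contains the coherent vectors, and it also contains $\E_k$. Indeed, let $X$ be as in \eqref{eq:Ek}. Its block is invariant under $T_X$, and the trace of $T_X$ on the block is $(2k+2)\|X\|^2$. The commutators of $X$ with elements of the block are traceless matrices of the form $uy^*+xw^*$, and these form a space of dimension $2k$. So the whole trace is carried by $2k$ eigenvalues.

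For the converse we use the vector field
\[
v(Z):=\|Z\|^{-2}\,[Z,m(Z)]+\Theta(Z)\,Z .
\]
It satisfies $\ip Z{v(Z)}=0$, so its flow preserves the unit sphere and exists there for all times. At a unit vector $Z$, the derivative of $\Theta$ in the direction $Y$ is $-4\re\ip{v(Z)}Y$. Along the flow, $\Theta$ therefore decreases at the rate $4\|v\|^2$.

\begin{lemma}\label{lem:flow}
A trajectory that starts at a unit vector of $\M$ stays in $\M$.
\end{lemma}

\begin{proof}
We follow Bony~\cite{Bony}. Let $\delta(\tau)$ be the distance from the trajectory $X(\tau)$ to $\M$. As long as $\delta(\tau)<\frac12$, there is a nearest point $Y\in\M$, and $\frac12<\|Y\|<\frac32$. Put $\nu:=X(\tau)-Y$.

The function $\Psi(Z)=-\|Z-X(\tau)\|^2$ attains its maximum on $\M$ at $Y$. By Proposition~\ref{prop:max}, there is a frame at $Y$ with $\nu\perp W^*$. By Lemma~\ref{lem:first}, applied to $Y/\|Y\|$, we have $[Y,m(Y)]\in W^*$. Moreover $\re\ip\nu Y=0$, because $\M$ is a cone. Hence $\re\ip\nu{v(Y)}=0$.

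The upper right derivative of $\delta^2$ at $\tau$ is therefore at most
\[
2\re\ip\nu{v(X(\tau))-v(Y)}\leq c\,\delta(\tau)^2,
\]
where $c$ is twice a Lipschitz constant of $v$ on the shell $\frac12\leq\|Z\|\leq\frac32$. Since $\delta(0)=0$, Gronwall's inequality gives $\delta=0$.
\end{proof}

\begin{lemma}\label{lem:stationary}
Let $X\in\M$ be a unit vector with $v(X)=0$. Then either $X$ is coherent or, up to a phase and conjugation by $K$,
\begin{equation}\label{eq:star}
X=\frac{\alpha_1+\dots+\alpha_k}{\sqrt{k(k+1)}},
\end{equation}
where the $\alpha_i$ are long roots with $(\alpha_i,\alpha_j)=1$ for $i\neq j$.
\end{lemma}

\begin{proof}
With $m=m(X)$ and $\theta=\Theta(X)$, the hypothesis reads $[m,X]=\theta X$.

Suppose first that $\theta>0$. Then $T_Xm=\theta m$. Since $m\in W$, \eqref{eq:gap} gives $\theta\geq1$. The elements $E:=\sqrt{2/\theta}\,X$, $H:=2m/\theta$ and $E^*$ form an $\fsl_2$-triple. In the simply connected group we have $\exp(2\pi iH)=1$, so $H$ is conjugate to a vector in the coroot lattice. In our normalization this lattice is even. So $\|H\|^2=4/\theta$ is an even integer, which leaves $\theta=1$ and $\theta=2$.

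If $\theta=1$, then $\|H\|=2$, and all eigenvalues of $\ad_H$ have modulus at most $2\sqrt2<3$. So only triplets, doublets and singlets occur in $\g$. This gives $T_E\leq2$ and $T_X\leq1$, which contradicts $F(X)=2k+2$. Thus $\theta=2$, and $X$ is coherent by Lemma~\ref{lem:coherent}(b).

Now suppose that $\theta=0$. Then $X$ commutes with $X^*$, and we may assume that $X\in\ct$. The operator $T_X$ has the eigenvalue $|(\alpha,X)|^2$ on $E_{\pm\alpha}$. So there are pairwise non-proportional roots $\alpha_1,\dots,\alpha_k$ with $\sum_i|(\alpha_i,X)|^2=k+1$. The Gram matrix $G$ of these roots has the same nonzero eigenvalues as $\sum_i|\alpha_i\rangle\langle\alpha_i|$. It therefore has a real unit eigenvector $x$ with eigenvalue at least $k+1$. After changing the signs of some $\alpha_i$, we have $x_i\geq0$ for all $i$. By \eqref{eq:roots},
\[
k+1\leq\sum_{i,j}G_{ij}x_ix_j\leq1+\Big(\sum_ix_i\Big)^2\leq k+1 .
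\]
Hence all $x_i$ are equal and $G_{ij}=1+\delta_{ij}$. The largest eigenvalue $k+1$ of this matrix is simple, so $X$ is proportional to $\sum_i\alpha_i$.
\end{proof}

In its block, the element \eqref{eq:star} is a multiple of $\operatorname{diag}(k,-1,\dots,-1)$, so it belongs to $\E_k$.

\begin{lemma}\label{lem:local}
Let $X$ be the element \eqref{eq:star}. Every point of $\M$ that is sufficiently close to $X$ lies in $\E_k$.
\end{lemma}

\begin{proof}
Put $\mu:=(\alpha_i,X)=\sqrt{(k+1)/k}$, so that $\lambda=2k\mu^2$ and $\sum_i\alpha_i=k\mu X$. By \eqref{eq:roots}, every root $\gamma$ other than the $\pm\alpha_i$ has $|(\gamma,X)|\leq1/\mu<\mu$. We decompose
\[
\g=\z\oplus U\oplus W
\]
according to whether the eigenvalue of $\ad_X$ is $0$, has modulus strictly between $0$ and $\mu$, or is $\pm\mu$. The space $W$ is spanned by the $E_{\pm\alpha_i}$. As $t_{2k}>t_{2k+1}$, the function $D=F-\lambda\|Z\|^2\leq0$ is smooth near $X$. Let $\mathcal K$ be the null space of its Hessian at $X$, which is a negative semidefinite real quadratic form.

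\emph{Step 1: a manifold of maximizers.} For $c\in\C$ near $1$ and small $w\in W$ and $\xi\in U\cap\kk$, the point $e^{\ad\xi}\big(c\,e^{\ad w}X\big)$ lies in $\E_k$. This parametrization is an immersion at $(1,0,0)$. Its image is a submanifold $\mathcal N\subseteq\E_k$ with tangent space
\[
\mathcal T=\C X\oplus U_h\oplus W
\]
at $X$, where $U_h$ is the space of Hermitian elements of $U$. Both $D$ and its gradient vanish on $\mathcal N$, so $\mathcal T\subseteq\mathcal K$. We will show that $\mathcal K=\mathcal T$. The Hessian is then negative definite in the directions normal to $\mathcal N$, at $X$ and hence at all nearby points of $\mathcal N$. By Taylor's theorem, $D<0$ near $X$ away from $\mathcal N$, which proves the lemma.

The maximal torus of $K$ fixes $X$, so it preserves $\mathcal K$. Hence $\mathcal K$ is the sum of its intersections with $\ct$ and with the spaces $\C E_\gamma+\C E_{-\gamma}$. We treat $U$ and $\z$ in turn.

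\emph{Step 2: the space $U$.} Let $\gamma$ be a root with $0<y:=(\gamma,X)<\mu$. Under the torus, $\C E_\gamma+\C E_{-\gamma}$ is a sum of two irreducible real planes, and $\mathcal K$ contains the Hermitian one. If $\mathcal K$ contained more, it would contain $E_\gamma$. So it is enough to show that $E_\gamma\notin\mathcal K$.

Write $A=\ad_X$ and $B=\ad_{E_\gamma}$. For real $x$,
\[
T_{X+xE_\gamma}=A^2+x\,(AB+B^\dagger A)+x^2B^\dagger B .
\]
The linear term shifts the eigenvalues of $A$ by $\pm y$, so it has no matrix elements within $W$. Since $\mu+y$ is not an eigenvalue of $A$, we have $BE_{\alpha_i}=0$ and $B^\dagger E_{-\alpha_i}=0$. The relation $[B,B^\dagger]=\ad_\gamma$ then gives
\[
\|B^\dagger E_{\alpha_i}\|^2=\|BE_{-\alpha_i}\|^2=(\alpha_i,\gamma).
\]
On both vectors $B^\dagger E_{\alpha_i}$ and $BE_{-\alpha_i}$, the operator $A^2$ has the eigenvalue $(\mu-y)^2$. Put $\Delta:=\mu^2-(\mu-y)^2=y(2\mu-y)$. By second order perturbation theory, the coefficient of $x^2$ in $F(X+xE_\gamma)$ is
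\[
\sum_i(\alpha_i,\gamma)\Big[\frac{\mu^2}\Delta+\Big(1+\frac{(\mu-y)^2}\Delta\Big)\Big]=k\mu y\cdot\frac{2\mu^2}\Delta=\frac{\lambda\mu}{2\mu-y}.
\]
Here the first term in the square brackets comes from $E_{\alpha_i}$ and the second from $E_{-\alpha_i}$. As $\|X+xE_\gamma\|^2=1+x^2$,
\[
D(X+xE_\gamma)=-\lambda\,\frac{\mu-y}{2\mu-y}\,x^2+O(x^3),
\]
so $E_\gamma\notin\mathcal K$.

\emph{Step 3: the centralizer $\z$.} For $Z\in\z$, both $\ad_Z$ and $\ad_{Z^*}$ preserve $W$. If $Z$ is also close to $X$, then $F(Z)$ is the trace of $T_Z$ on $W$, so $D(Z)=\ip Z{(C-\lambda)Z}$. Thus $\mathcal K\cap\z$ is the null space of a Hermitian form, and hence a complex subspace. It is invariant under the stabilizer of $X$ in $K$, so it is an ideal of $\z$.

On $\ct$ the form is $2\sum_i|(\alpha_i,Z)|^2-\lambda\|Z\|^2$. Its null space is $\C X$, because the largest eigenvalue of the matrix $(1+\delta_{ij})$ is simple. If the ideal contained a root vector $E_\gamma\in\z$, it would contain $[E_\gamma,E_{-\gamma}]=\gamma$. This is impossible, since $\gamma$ is a nonzero element of $\ct$ orthogonal to $X$. Hence $\mathcal K\cap\z=\C X$, and $\mathcal K=\mathcal T$.
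\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Let $X\in\M$ be a unit vector that is not coherent, and let $X(\tau)$ be its trajectory. Since $\Theta\geq0$ decreases at the rate $4\|v\|^2$, there are times $\tau_n\to\infty$ such that $X(\tau_n)$ converges to a zero $X_\infty$ of $v$. By Lemma~\ref{lem:flow}, $X_\infty\in\M$. Also $\Theta(X_\infty)\leq\Theta(X)<2$, so $X_\infty$ is not coherent. By Lemma~\ref{lem:stationary}, it is of the form \eqref{eq:star}, up to a phase and conjugation by $K$. Lemma~\ref{lem:local} now shows that $X(\tau_n)\in\E_k$ for large $n$.

The set $\E_k$ is invariant under the flow in both directions of time. Indeed, if $Z$ lies in a block, then so does $m(Z)$. The trajectory through $Z$ thus moves by rescaling and by conjugation within the block, and both preserve the form \eqref{eq:Ek}. Therefore $X\in\E_k$.

Finally, the flow and the choice of $X_\infty$ do not depend on $k$, and the largest eigenvalue of $T_{X_\infty}$ is $(k+1)/k$. So $X$ cannot give equality for two values of $k$.
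\end{proof}

\subsection{Entropy, commutators and gradings}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
The inequality follows from the majorization in Theorem~\ref{thm:main}~\cite{MOA}. The value of $H_{\min}$ is the entropy of the spectrum given there. The formula for the Holevo capacity holds for every channel that is covariant under irreducible representations~\cite{Holevo}.

Let $f$ be strictly concave, and let $\rho=\sum_ip_i|X_i\rangle\langle X_i|$ give equality, with $p_i>0$ and orthonormal $X_i$. Since $A\mapsto\Tr f(A)$ is strictly concave, all $X_i$ have the same output, and this output has the spectrum of $\Lambda(\rho_0)$. If $\g\neq\fsl_2$, then $\hv\geq3$, so each $X_i$ gives equality in \eqref{eq:main} for $k=1$ and for $k=2$. By Theorem~\ref{thm:equality}, it is coherent.

A coherent vector is determined by its output, up to a scalar. For $E_{\alpha_0}$, the top eigenspace of \eqref{eq:pure} is spanned by $E_{\alpha_0}$ and $\alpha_0$, and the brackets of its elements span $\C E_{\alpha_0}$. So there is only one $X_i$.
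\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
The arguments are those used for matrices in~\cite{Lu11,GLLZ}. Let $\|X\|=1$, discard the $B_i$ that vanish, and put $x_i:=\|B_i\|^2$ and $x_{p+1}:=0$. Let $\sigma_r$ be the trace of the compression of $T_X$ to the span of $B_1,\dots,B_r$. For pairwise orthogonal $B_i$, summation by parts gives
\[
\sum_i\|[X,B_i]\|^2=\sum_r(x_r-x_{r+1})\,\sigma_r .
\]
So (a) follows from \eqref{eq:allr}, and (b) follows from this claim:
\begin{equation}\label{eq:isotropic}
\text{if }\dim L=r\text{ and }(X,[L,L])=0,\text{ then the compression of }T_X\text{ to }L\text{ has trace}\leq r+1 .
\end{equation}
To prove the claim, take an orthonormal basis $(b_i)$ of $L$ that diagonalizes the compression. For those $i$ with $Jb_i\neq0$, put $c_i:=Jb_i/\|Jb_i\|$. By \eqref{eq:J}, the $c_i$ are orthonormal and orthogonal to $L$, and
\[
\|[X,c_i]\|\geq|(X,[c_i,b_i])|=\|[X,b_i]\|.
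\]
So twice the trace is at most $s_{2r}(T_X)\leq2r+2$.

For (c), maximize $\sum_{i,j}\|[B_i,B_j]\|^2$ over the families with $S=1$ that satisfy the hypothesis, and call the maximum $\kappa$. Unitary recombinations of the family change neither this sum, nor $S$, nor the hypothesis. So we may take a maximizer that is pairwise orthogonal, with $x_1\geq x_2\geq\cdots$. Rescaling $B_1$ also preserves the hypothesis. Stationarity under this rescaling, followed by (b), gives
\[
\kappa\,x_1=\sum_{j\geq2}\|[B_1,B_j]\|^2\leq x_1\Big(x_2+\sum_{j\geq2}x_j\Big)\leq x_1 .
\]
Hence $\kappa\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graded}]
Let $X\in V$ be a unit vector, with $\sigma X=\zeta X$ and $\zeta\neq1$. Then $\sigma X^*=\bar\zeta X^*$, so $T_X$ preserves $\g_0$ and $m(X)\in\g_0$. As in \eqref{eq:pure}, the nonzero eigenvalues of the output of $X$ are those of $T_X|_{\g_0}$, divided by their sum. By Schur's lemma, this sum does not depend on $X$.

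Since $(X,\g_0)=0$, \eqref{eq:isotropic} gives $s_r(T_X|_{\g_0})\leq r+1$ for all $r$. For $X=X_0$, Lemma~\ref{lem:coherent}(a) shows that the eigenvalues of $T_X|_{\g_0}$ lie in $\{0,1,2\}$. The eigenvalue $2$ occurs, with eigenvector $m(X_0)$, and it occurs only once because $s_2\leq3$. So $X_0$ attains the bound $r+1$ for each $r$ until the sum is exhausted. Mixed inputs are again covered by the convexity of $s_r$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{BW05} A. B\"ottcher and D. Wenzel, How big can the commutator of two matrices be and how big is it typically?, \emph{Linear Algebra Appl.} 403 (2005), 216--228.

\bibitem{BW08} A. B\"ottcher and D. Wenzel, The Frobenius norm and the commutator, \emph{Linear Algebra Appl.} 429 (2008), 1864--1885.

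\bibitem{CVW} C.-M. Cheng, S.-W. Vong and D. Wenzel, Commutators with maximal Frobenius norm, \emph{Linear Algebra Appl.} 432 (2010), 292--306.

\bibitem{DF} R. Delbourgo and J. R. Fox, Maximum weight vectors possess minimal uncertainty, \emph{J. Phys. A} 10 (1977), L233--L235.

\bibitem{DDVV} P. J. De Smet, F. Dillen, L. Verstraelen and L. Vrancken, A pointwise inequality in submanifold theory, \emph{Arch. Math. (Brno)} 35 (1999), 115--128.

\bibitem{Dynkin} E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, \emph{Mat. Sbornik} 30 (1952), 349--462.

\bibitem{Fox} D. J. F. Fox, Sharp commutator bounds on complex simple Lie algebras: the B\"ottcher--Wenzel inequality and the comass of the Cartan $3$-form, arXiv:2610.11800 (2026).

\bibitem{GLLZ} J. Ge, F. Li, Z. Lu and Y. Zhou, On some conjectures by Lu and Wenzel, \emph{Linear Algebra Appl.} 592 (2020), 134--164.

\bibitem{GLTZ} J. Ge, F. Li, Z. Tang and Y. Zhou, A survey on the DDVV-type inequalities, arXiv:2402.01085 (2024).

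\bibitem{GT08} J. Ge and Z. Tang, A proof of the DDVV conjecture and its equality case, \emph{Pacific J. Math.} 237 (2008), 87--95.

\bibitem{Holevo} A. S. Holevo, Additivity conjecture and covariant channels, \emph{Int. J. Quantum Inf.} 3 (2005), 41--47.

\bibitem{LaSt} L. J. Landau and R. F. Streater, On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras, \emph{Linear Algebra Appl.} 193 (1993), 107--127.

\bibitem{LawS} H. B. Lawson and J. Simons, On stable currents and their application to global problems in real and complex geometry, \emph{Ann. of Math.} 98 (1973), 427--450.

\bibitem{LS14} E. H. Lieb and J. P. Solovej, Proof of an entropy conjecture for Bloch coherent spin states and its generalizations, \emph{Acta Math.} 212 (2014), 379--398.

\bibitem{Lu11} Z. Lu, Normal scalar curvature conjecture and its applications, \emph{J. Funct. Anal.} 261 (2011), 1284--1308.

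\bibitem{LW16} Z. Lu and D. Wenzel, The normal Ricci curvature inequality, \emph{Contemp. Math.} 674 (2016), 99--110.

\bibitem{LW17} Z. Lu and D. Wenzel, Commutator estimates comprising the Frobenius norm: looking back and forth, \emph{Oper. Theory Adv. Appl.} 259 (2017), 533--559.

\bibitem{MOA} A. W. Marshall, I. Olkin and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

\bibitem{Ness} L. Ness, A stratification of the null cone via the moment map, \emph{Amer. J. Math.} 106 (1984), 1281--1329.

\bibitem{Reuvers} R. Reuvers, Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry, arXiv:2609.33498 (2026).

\bibitem{Ritter} W. G. Ritter, Quantum channels and representation theory, \emph{J. Math. Phys.} 46 (2005), 082103.

\bibitem{Vinberg} E. B. Vinberg, The Weyl group of a graded Lie algebra, \emph{Math. USSR Izv.} 10 (1976), 463--495.

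\bibitem{VJ08} S.-W. Vong and X.-Q. Jin, Proof of B\"ottcher and Wenzel's conjecture, \emph{Oper. Matrices} 2 (2008), 435--442.

\end{thebibliography}

\end{document}
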